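\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{An Elementary Proof of the Bernstein Inequality\\ of Chen, Miao and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the nonlinear Bernstein inequality that Chen, Miao and Zhang established for the 2D dissipative quasi-geostrophic equation. It rests on Taylor's formula and the identity $|a|+|b|=\max(|a+b|,|a-b|)$ for real numbers. One argument covers all $2\le p<\infty$ and $0\le\alpha\le1$, with constants that depend only on the dimension.
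\end{abstract}

\section{Introduction}

The inequality studied here comes from the dissipative quasi-geostrophic equation
\begin{equation}\label{qg}
\pa_t\theta+\mathcal R^\perp\theta\cdot\nabla\theta+\kappa\Lambda^{2\alpha}\theta=0,
\qquad x\in\R^2,\ t>0.
\end{equation}
The unknown $\theta$ is real-valued, $\kappa>0$, $\Lambda=(-\Delta)^{1/2}$, and $\mathcal R^\perp=(-\mathcal R_2,\mathcal R_1)$ is formed from the Riesz transforms. An $L^p$ energy estimate for the dyadic block $\Delta_j\theta$ (see Section 2) exploits the dissipation through the bound
\begin{equation}\label{diss}
\int_{\R^2}|\Delta_j\theta|^{p-2}\Delta_j\theta\,\Lambda^{2\alpha}\Delta_j\theta\,dx
\ge c_p2^{2\alpha j}\|\Delta_j\theta\|_p^p .
\end{equation}
For $p\ge2$ and $0\le\alpha\le1$, Ju's form \cite{Ju} of the positivity lemma of C\'ordoba and C\'ordoba \cite{CC} shows that the left side is at least $\frac2p\|\Lambda^\alpha(|\Delta_j\theta|^{p/2})\|_2^2$. One is thus led to bound this norm from below. The difficulty is that $|\Delta_j\theta|^{p/2}$ no longer has its spectrum in an annulus.

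The case $\alpha=1$ goes back to Danchin \cite{D1,D2} and Planchon \cite{P}; see also Lemari\'e-Rieusset \cite{LR}. Wu \cite{W} formulated the fractional estimate. Chen, Miao and Zhang \cite{CMZ} proved the required Bernstein inequality and applied it to the well-posedness of \eqref{qg} in critical Besov spaces. Later, Chamorro and Lemari\'e-Rieusset \cite{CL} approached nonlinear Bernstein inequalities through semigroups. Li \cite{L} proved the consequence \eqref{diss} directly, for $1<p<\infty$, by perturbing the fractional heat kernel. Li and Sire \cite{LS} treated the periodic case and gave counterexamples for operators of higher order.

The purpose of this paper is to give an elementary proof of the main theorem of \cite{CMZ}, Theorem 1.1 there, in the following uniform form.

\begin{Theorem}[Bernstein's inequality]\label{main}
There are constants $c,C>0$, depending only on the dimension $d$, such that
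\begin{equation}\label{bern}
c\,2^{\frac{2\alpha j}{p}}\|\Delta_jf\|_p
\le\big\|\Lambda^\alpha\big(|\Delta_jf|^{\frac p2}\big)\big\|_2^{\frac2p}
\le C\,2^{\frac{2\alpha j}{p}}\|\Delta_jf\|_p
\end{equation}
for all $p\in[2,\infty)$, $\alpha\in[0,1]$, $j\in\Z$ and real $f\in\mathcal S'(\R^d)$.
\end{Theorem}

\begin{Remark}
The proof in \cite{CMZ} quotes the nonlinear inequality for $\alpha=1$. It then proves a composition estimate in Besov spaces to control $|\Delta_jf|^{p/2}$ in $\dot H^{1+\ep}$, where $1+\ep<p/2$, and concludes by splitting frequencies. We need neither of these two inputs, and no semigroup or positivity lemma. The case $\alpha=1$ is proved along with the others. So is the endpoint $p=2$, where no such $\ep>0$ exists.
\end{Remark}

\begin{Remark}
The idea is that the modulus of a real function $u$ grows at the rate $|\pa_ku|$ in one of the two directions $\pm e_k$, up to a second order error that involves $u$ and not $|u|$. This gives Lemma \ref{key}, a variant of Landau's inequality \cite{La} whose proof adapts the classical Taylor argument. The absorption of a higher order term also occurs in \cite{CMZ}, and the passage from $\dot H^\alpha$ norms of powers to $L^p$ norms of differences is in the spirit of \cite{CL}. Other comparisons between the smoothness of $u$ and of $|u|$ are surveyed by Triebel \cite{T}.
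\end{Remark}

\begin{Remark}
The assumption that $f$ is real is implicit in \cite{CMZ}, and it is necessary when $\alpha>0$. Take $0\ne\hat\phi\in C_c^\infty$ and a point $\xi_0$ where the symbol of $\Delta_0$ is nonzero. For small $\ep$, the function $u=e^{ix\cdot\xi_0}\phi(\ep x)$ has the form $\Delta_0f$, while $\|\Lambda^\alpha(|u|^{p/2})\|_2^{2/p}/\|u\|_p$ is a constant multiple of $\ep^{2\alpha/p}$.
\end{Remark}

\begin{Remark}
The proof in \cite{CMZ} tacitly assumes $\Delta_jf\in L^p$, and under that assumption our proof ends in Section 3. The Appendix serves only to show that otherwise all three members of \eqref{bern} are infinite.
\end{Remark}

\noindent{\bf Notation:} We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $e_1,\dots,e_d$ for the standard basis, and $\tau_yu=u(\cdot+y)$. The Fourier transform $\mathcal Fu=\hat u$ is unitary on $L^2$, and the spectrum of $u$ is the support of $\hat u$. For $g\in L^2$ we have $\|\Lambda^\alpha g\|_2=\||\xi|^\alpha\hat g\|_2$.

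\section{Littlewood-Paley decomposition}

The dyadic blocks are $\Delta_jf=\varphi(2^{-j}D)f$, where $\varphi$ is smooth, real, radial and supported in $\mathcal C=\{\frac34\le|\xi|\le\frac83\}$. For real $f\in\mathcal S'$, each $\Delta_jf$ is a real smooth function of at most polynomial growth, with spectrum in $2^j\mathcal C$. We work with the slightly larger annulus
\[
\mathcal A=\{\xi\in\R^d:\ \tfrac12\le|\xi|\le3\}.
\]
All we need from the theory is the pair of classical linear Bernstein inequalities.

\begin{Lemma}\label{lin}
There is $B=B(d)\ge1$ such that, if $1\le p\le\infty$ and $u\in L^p$ has spectrum in $\mathcal A$, then
\[
\|\nabla u\|_p\le B\|u\|_p,\qquad \|u\|_p\le B\max_{1\le k\le d}\|\pa_ku\|_p .
\]
\end{Lemma}

\begin{proof}
Let $\rho\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ near $\mathcal A$. Then
\[
\widehat{\pa_ku}=i\xi_k\rho\,\hat u,\qquad
\hat u=-\sum_{k=1}^d i\xi_k|\xi|^{-2}\rho\,\widehat{\pa_ku}.
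\]
These multipliers lie in $C_c^\infty$, so their kernels are integrable and Young's inequality applies.
\end{proof}

\section{The proof of Theorem \ref{main}}

We first control a derivative of $u$ by a single difference of $|u|$.

\begin{Lemma}\label{key}
Let $u\in C^2(\R^d)$ be real, $1\le p\le\infty$, $1\le k\le d$ and $t>0$. Then
\begin{equation}\label{landau}
t\|\pa_ku\|_p\le2\big\|\tau_{te_k}|u|-|u|\big\|_p+t^2\|\pa_k^2u\|_p .
\end{equation}
\end{Lemma}

\begin{proof}
By Taylor's formula,
\[
\tau_{\pm te_k}u=u\pm t\pa_ku+R_\pm,\qquad
R_\pm=\int_0^t(t-s)\,\tau_{\pm se_k}\pa_k^2u\,ds,
\]
and $\|R_\pm\|_p\le\frac{t^2}2\|\pa_k^2u\|_p$. Since $u$ is real, at every point we have
\[
|u|+t|\pa_ku|=\max_\pm|u\pm t\pa_ku|\le\max_\pm\big(\tau_{\pm te_k}|u|+|R_\pm|\big).
\]
Subtracting $|u|$ gives
\[
t|\pa_ku|\le\sum_\pm\Big(\big|\tau_{\pm te_k}|u|-|u|\big|+|R_\pm|\Big).
\]
Now take $L^p$ norms. The two differences have the same norm, by translation invariance.
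\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u(x)=(\Delta_jf)(2^{-j}x)$ and $g=|u|^{p/2}$. After this change of scale, \eqref{bern} reads
\[
c\|u\|_p\le\|\Lambda^\alpha g\|_2^{2/p}\le C\|u\|_p .
\]
We prove this for every real $u\in L^p$ with spectrum in $\mathcal A$; for $u\notin L^p$ see the Appendix. Note that $\|g\|_2=\|u\|_p^{p/2}$.

\medskip
\noindent{\bf Step 1. The lower bound.}
By Lemma \ref{lin}, applied to $u$ and to its derivatives, there is an index $k$ with
\[
\|u\|_p\le B\|\pa_ku\|_p,\qquad \|\pa_k^2u\|_p\le B\|\pa_ku\|_p<\infty .
\]
Take $t=1/(2B)$. The last term of \eqref{landau} is then at most half of the left side, so
\begin{equation}\label{one}
\|u\|_p\le B\|\pa_ku\|_p\le8B^2\big\|\tau_{te_k}|u|-|u|\big\|_p .
\end{equation}
Since $p\ge2$, we have $|a-b|^{p/2}\le|a^{p/2}-b^{p/2}|$ for $a,b\ge0$. With Plancherel's theorem this gives
\begin{equation}\label{two}
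\begin{aligned}
\big\|\tau_{te_k}|u|-|u|\big\|_p^{p/2}
&\le\|\tau_{te_k}g-g\|_2=\|(e^{it\xi_k}-1)\hat g\|_2\\
&\le2\|\min(1,|\xi|)\,\hat g\|_2\le2\|\Lambda^\alpha g\|_2 .
\end{aligned}
\end{equation}
The lower bound follows from \eqref{one} and \eqref{two}, with $c=1/(16B^2)$.

\medskip
\noindent{\bf Step 2. The upper bound.}
The function $g$ is locally Lipschitz, and $|\nabla g|\le\frac p2|u|^{p/2-1}|\nabla u|$ almost everywhere (for $p=2$, read $|\nabla g|\le|\nabla u|$). Using $|\xi|^\alpha\le1+|\xi|$, H\"older's inequality and Lemma \ref{lin}, we obtain
\[
\|\Lambda^\alpha g\|_2\le\|g\|_2+\|\nabla g\|_2
\le\|u\|_p^{p/2}+\tfrac p2\|u\|_p^{p/2-1}\|\nabla u\|_p
\le\big(1+\tfrac p2B\big)\|u\|_p^{p/2}.
\]
As $1+\frac p2B\le(1+B)^{p/2}$, the upper bound holds with $C=1+B$.
\end{proof}

\begin{Remark}
Inequality \eqref{one} holds for all $1\le p\le\infty$, and it extends the lower bound to $1\le p<2$ when $u\in L^p$. In that range $|a-b|\le\frac2p|a^{p/2}-b^{p/2}|(a+b)^{1-p/2}$ for $a,b\ge0$. By H\"older's inequality,
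\[
\|u\|_p\le8B^2\cdot\tfrac2p\,\|\tau_{te_k}g-g\|_2\,(2\|u\|_p)^{1-p/2},
\]
and $\|\tau_{te_k}g-g\|_2\le2\|\Lambda^\alpha g\|_2$ as before.
\end{Remark}

\section{Appendix}

Here we treat the case $\|\Delta_jf\|_p=\infty$. For a general $g\in\mathcal S'$, the homogeneous norm is taken modulo polynomials, as in \cite{CMZ}. Thus $\|\Lambda^\alpha g\|_2$ is the norm of $|\xi|^\alpha\hat g$ in $L^2(\R^d\setminus\{0\})$, and it is infinite if this distribution on $\R^d\setminus\{0\}$ is not an $L^2$ function. By scaling, the following statement is what remains to be shown.

\begin{Proposition}
Let $u\in\mathcal S'$ be real with spectrum in $\mathcal C$. Let $2\le p<\infty$, $0\le\alpha\le1$ and $g=|u|^{p/2}$. If $\|\Lambda^\alpha g\|_2<\infty$, then $u\in L^p$.
\end{Proposition}

\begin{proof}
We apply Section 3 to a truncation of $u$. Take a real $0\ne h\in\mathcal S$ with spectrum in $\{|\xi|\le\frac18\}$, and put
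\[
\phi=h^2*e^{-\sqrt{1+|x|^2}} .
\]
Then $\phi$ is a positive Schwartz function with spectrum in $\{|\xi|\le\frac14\}$. It satisfies $|\pa^\beta\phi|\le C_\beta\phi$ for every $\beta$, because the exponential factor does. By the chain rule, $\psi=\phi^{p/2}$ is also a Schwartz function.

For $0<\ep\le1$, the function $u_\ep=\phi(\ep\,\cdot)u$ is real, lies in $L^p$ and has spectrum in $\mathcal A$. Set $g_\ep=|u_\ep|^{p/2}=\psi(\ep\,\cdot)g$. By \eqref{one} and \eqref{two},
\[
\|g_\ep\|_2\le K\|\min(1,|\xi|)\,\hat g_\ep\|_2,\qquad K=2(8B^2)^{p/2}.
\]
With $\delta=1/(2K)$, the frequencies $|\xi|\le\delta$ can be absorbed into the left side, so
\begin{equation}\label{high}
\|g_\ep\|_2\le2K\|\hat g_\ep\|_{L^2(|\xi|>\delta)} .
\end{equation}

Using a smooth Fourier cutoff, write $g=v+w$, where $\hat v$ has compact support in $\{|\xi|<\delta/2\}$ and $\hat w$ vanishes near the origin. The hypothesis gives $w\in L^2$. The distribution $\hat v$ has some finite order $m$. Since $\hat\psi\in\mathcal S$, for $|\xi|>\delta$ and every $N$ we have
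\[
\big|\mathcal F\big(\psi(\ep\,\cdot)v\big)(\xi)\big|
=(2\pi)^{-d/2}\ep^{-d}\Big|\Big\langle\hat v,\hat\psi\Big(\frac{\xi-\cdot}{\ep}\Big)\Big\rangle\Big|
\le C_N\,\ep^{N-d-m}|\xi|^{-N},
\]
with $C_N$ independent of $\ep$ and $\xi$. Taking $N=d+m+1$, we deduce from \eqref{high} that
\[
\|g_\ep\|_2\le2K\|\psi\|_\infty\|w\|_2+O(\ep).
\]
As $\ep\to0$, $g_\ep\to\psi(0)g$ pointwise, and $\psi(0)>0$. Fatou's lemma gives $g\in L^2$, that is, $u\in L^p$.
\end{proof}

\end{document}
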